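\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\dist}{\textup{\textsf{d}}}

\begin{document}

\title[Quasiconvex subgroups and coset representatives]{Growth of quasiconvex subgroups via shortest coset representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dahmani, Futer, and Wise that an infinite index quasiconvex subgroup of a non-elementary hyperbolic group has strictly smaller growth rate than the whole group. The proof uses the pigeonhole principle, one slim quadrilateral, and a comparison of power series. It applies directly to every proper cocompact action on a graph, with or without torsion, and gives an explicit gap.
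\end{abstract}

\maketitle

\section{Introduction}

Let $\Upsilon$ be a connected graph with edges of length $1$, on which a group $G$ acts properly and cocompactly. Choose a vertex $b$, and write $|g| = \dist(b, gb)$ for the \emph{length} of $g \in G$. The \emph{growth function} and \emph{growth rate} of a subset $A \subset G$ are
\[
f_A(n) = \#\{ g \in A : |g| \leq n \}
\qquad \text{and} \qquad
\lambda_A = \lambda_A(\Upsilon) = \limsup_{n \to \infty} \sqrt[n]{f_A(n)} .
\]
Moving $b$ changes lengths by a bounded amount, and so does not affect $\lambda_A$.

The purpose of this paper is to give a simple proof of the following result of Dahmani, Futer, and Wise \cite[Theorem 1.1]{DFW}.

\begin{theorem}\label{Thm:Main}
Suppose that a non-elementary hyperbolic group $G$ acts properly and cocompactly on a graph $\Upsilon$. Then every quasiconvex subgroup $H \subset G$ of infinite index satisfies
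\[
\lambda_H(\Upsilon) < \lambda_G(\Upsilon).
\]
\end{theorem}

Here \emph{non-elementary} means not virtually cyclic. This hypothesis rules out the trivial subgroup of $\mathbb{Z}$, where both rates equal $1$. Example~\ref{Ex:Fiber} shows what goes wrong without quasiconvexity.

\subsection{Earlier proofs}
The original proof embeds an amalgamated product containing $H$ into $G$, and compares the Perron--Frobenius eigenvalues of two automata. Additional constructions handle torsion and graphs other than Cayley graphs. Two further routes are described in \cite[Section 7]{DFW}. One, for Cayley graphs, rests on the forbidden subword theorem of Arzhantseva and Lysenok \cite{AL}. The other rests on the work of Matsuzaki, Yabuki, and Jaerisch on Patterson--Sullivan measures \cite{MYJ}. The theorem has since been generalized by Yang, using contracting elements \cite{Yang}, and by Cordes, Russell, Spriano, and Zalloum, using regular languages \cite{CRSZ}.

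The most elementary earlier proofs that we know are those of Legaspi \cite{Legaspi} and of Han and Liu \cite{HanLiu}, both written for wider classes of groups. For a hyperbolic group, they have four steps:
\begin{enumerate}
\item\label{Itm:Diverge} Show that the Poincar\'e series of $H$ diverges at its critical exponent.
\item\label{Itm:Lox} Find a loxodromic element $g$ whose axis is transverse to $H$.
\item\label{Itm:Words} Prove that arbitrarily long words, alternating between suitable elements of $H$ and a high power of $g$, represent distinct elements of $G$.
\item\label{Itm:Sum} Sum over these words, as in the criterion of Dal'Bo, Peign\'e, Picaud, and Sambusetti \cite{DPPS}.
\end{enumerate}
We keep step~\eqref{Itm:Diverge}, which takes a few lines, and dispense with steps \eqref{Itm:Lox} and \eqref{Itm:Words}. The sum in step~\eqref{Itm:Sum} becomes a sum over products of two factors. No automata, boundaries, or measures appear.

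\subsection{Elementary tools}
Let $T$ consist of one shortest element from each right coset of $H$. We compare two factorizations,
\[
G = HT \qquad \text{and} \qquad G = FT \quad \text{with $F$ finite}.
\]
The first is unique, so it bounds the Poincar\'e series of $G$ from below. The second, proved in Proposition~\ref{Prop:Cover}, bounds the same series from above. The series of $T$ cancels, leaving a bound on the series of $H$ that holds all the way up to the radius of convergence for $G$. By Lemma~\ref{Lem:Cut}, this forces $\lambda_H < \lambda_G$.

Each ingredient has a history. Lemma~\ref{Lem:Cut} is the standard submultiplicativity argument; compare \cite[Proposition 4.1]{DPPS}. For Cayley graphs, the factorization $G = FT$ is a theorem of Mack \cite[Theorem 6.4]{Mack}, as quoted by Chaynikov \cite[Section 2]{Chaynikov}, who used it to count the cosets of $H$. Gitik and Rips obtained a related count of double cosets \cite{GitikRips}. We prove the factorization from scratch, using the fact that a ball meets boundedly many cosets. This pigeonhole device is familiar from the work of Gitik, Mitra, Rips, and Sageev on width \cite{GMRS}. Finally, the cancellation imitates a classical argument of Patterson--Sullivan theory \cite{Sullivan}, in which a set of positive conformal measure with disjoint $H$--translates makes the series of $H$ converge. In our version, $T$ takes the place of that set, and the measure is never constructed.

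What we believe to be new is the deduction of Theorem~\ref{Thm:Main} from $G = FT$, together with the short argument for Proposition~\ref{Prop:Cover}. The extensions to relatively hyperbolic and cubulated groups in \cite{DFW} are not treated here.

Section~\ref{Sec:Background} fixes notation. The whole proof is in Sections~\ref{Sec:Quasiconvex} and~\ref{Sec:Gap}, and Section~\ref{Sec:Examples} contains examples and a problem.

\section{Hyperbolic group background}\label{Sec:Background}

This section lists the textbook facts that we use. From now on, $G$, $H$, and $\Upsilon$ are as in Theorem~\ref{Thm:Main}. Every $f_A(n)$ is finite because the action is proper. Lengths are integers, and satisfy $|g^{-1}| = |g|$ and $|gh| \leq |g| + |h|$. We write $[p,q]$ for a geodesic from $p$ to $q$.

The orbit map $g \mapsto gb$ is a quasi-isometry from any locally finite Cayley graph of $G$ to $\Upsilon$ \cite[I.8.19]{BH}. Hyperbolicity, and quasiconvexity in hyperbolic spaces, are preserved by quasi-isometries \cite[III.H.1.7 and III.H.1.9]{BH}. Thus the hypotheses provide integers $\delta, K \geq 0$ with the following properties.
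\begin{itemize}
\item Each side of a geodesic triangle in $\Upsilon$ lies in the closed $\delta$--neighborhood of the other two. Drawing a diagonal, each side of a geodesic quadrilateral lies in the closed $2\delta$--neighborhood of the other three.
\item Each geodesic with endpoints in $Hb$ lies in the closed $K$--neighborhood of $Hb$. The same then holds for every translate $gHb$.
\end{itemize}
We also need that $G$ has exponential growth:
\begin{equation}\label{Eqn:Exponential}
1 < \lambda_G < \infty.
\end{equation}
The upper bound follows from the quasi-isometry above. The lower bound holds because a non-elementary hyperbolic group contains a free subgroup of rank two \cite[Chapter 8]{GH}.

For $A \subset G$ and $0 < z < 1$, the \emph{Poincar\'e series} of $A$ is
\begin{equation}\label{Eqn:Series}
P_A(z) \: = \: \sum_{g \in A} z^{|g|} \: = \: (1-z) \sum_{n \geq 0} f_A(n) \, z^n .
\end{equation}
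The two sums agree because $z^{|g|} = (1-z)\sum_{n \geq |g|} z^n$. By the root test, $P_G(z)$ is finite for $z < 1/\lambda_G$.

\section{Two consequences of quasiconvexity}\label{Sec:Quasiconvex}

In this section we prove one statement about $H$ and one about its cosets. Only the second uses hyperbolicity or infinite index.

\subsection{Cutting geodesics}

\begin{lemma}\label{Lem:Cut}
For every integer $m \geq 0$, we have $f_H(m+2K) \geq \lambda_H^m$.
\end{lemma}

\begin{proof}
The case $m = 0$ is trivial, so let $m \geq 1$. Suppose that $h \in H$ has length at most $km$, where $k \geq 1$. Cut $[b,hb]$ into $k$ pieces of length at most $m$. Choose elements $1 = h_0, h_1, \ldots, h_k = h$ of $H$ such that $h_j b$ is within $K$ of the $j$-th cut point. Then $h$ is the product of the $k$ elements $h_{j-1}^{-1} h_j \in H$, each of length at most $m + 2K$. Therefore
\[
f_H(n) \leq f_H(m+2K)^{\lceil n/m \rceil} \qquad \text{for all } n \geq 1.
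\]
Taking $n$-th roots and letting $n \to \infty$ gives $\lambda_H \leq f_H(m+2K)^{1/m}$.
\end{proof}

\subsection{Shortest coset representatives}

Form a set $T \subset G$ by choosing one element of minimal length from each right coset $Hg$, taking $1$ from $H$ itself. Every element of $G$ is then uniquely a product $ht$ with $h \in H$ and $t \in T$.

\begin{proposition}\label{Prop:Cover}
There is an integer $R$ such that every $x \in G$ can be written as $x = at$, with $|a| \leq R$ and $t \in T$.
\end{proposition}

\begin{proof}
Set $D = K + 2\delta$ and $N = f_G(2D)$. A point $p \in \Upsilon$ lies within $D$ of $gHb$ for at most $N$ left cosets $gH$. Indeed, if $u_1, \ldots, u_k$ belong to different cosets and each $u_i b$ is within $D$ of $p$, then the $u_1^{-1} u_i$ are $k$ different elements of length at most $2D$.

Since $H$ has infinite index, we may fix $g_0, \ldots, g_N$ in $N+1$ different left cosets. Put
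\[
\rho = \max_i |g_i|, \qquad r = \rho + 2\delta + 1, \qquad R = 2(r + 2\delta) + \rho .
\]
If $|x| < r$, take $a = x$ and $t = 1$. Otherwise, let $p$ be the point of $[b,xb]$ at distance $r$ from $b$. By the first paragraph, some $g \in \{g_0, \ldots, g_N\}$ satisfies
\begin{equation}\label{Eqn:Far}
\dist(p, \, gHb) > K + 2\delta .
\end{equation}
Write $g^{-1}x = ht$ with $h \in H$ and $t \in T$, and set $a = gh$. Then $x = at$, and it remains to show that $|a| \leq R$. Since $t$ is shortest in its coset,
\begin{equation}\label{Eqn:Closer}
\dist(ab, xb) = |t| \leq |ht| = \dist(gb, xb).
\end{equation}

Consider a geodesic quadrilateral with vertices $b, gb, ab, xb$, having $[b,xb]$ as one side. Some point $q$ on one of the other three sides is within $2\delta$ of $p$. It is not on $[b,gb]$, because $\dist(b,q) \geq r - 2\delta > |g|$. It is not on $[gb,ab]$, by \eqref{Eqn:Far}, because that side stays within $K$ of $gHb$. Hence $q \in [ab,xb]$, and \eqref{Eqn:Closer} gives
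\[
\dist(ab,q) = \dist(ab,xb) - \dist(q,xb) \leq \dist(gb,xb) - \dist(q,xb) \leq \dist(gb,q).
\]
As $\dist(b,q) \leq r + 2\delta$, we conclude that
\[
|a| \leq \dist(b,q) + \dist(q,ab) \leq \dist(b,q) + \dist(q,gb) \leq 2 \, \dist(b,q) + |g| \leq R. \qedhere
\]
\end{proof}

\section{The growth gap}\label{Sec:Gap}

We now combine the two statements to prove the main theorem, with a bound on the size of the gap.

\begin{named}{Theorem~\ref{Thm:Main}}
Suppose that a non-elementary hyperbolic group $G$ acts properly and cocompactly on a graph $\Upsilon$. Then every quasiconvex subgroup $H \subset G$ of infinite index satisfies
\[
\lambda_H(\Upsilon) < \lambda_G(\Upsilon).
\]
\end{named}

\begin{proof}
Fix $z$ with $0 < z < 1/\lambda_G$. Then $z < 1$ and $\lambda_H z < 1$. Also $1 \leq P_T(z) \leq P_G(z) < \infty$. We claim that
\begin{equation}\label{Eqn:Sandwich}
P_H(z) \, P_T(z) \: \leq \: P_G(z) \: \leq \: f_G(R) \, z^{-R} \, P_T(z).
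\end{equation}
The left inequality holds because $(h,t) \mapsto ht$ is a bijection $H \times T \to G$, and $z^{|h|} z^{|t|} \leq z^{|ht|}$. For the right inequality, write each $x \in G$ as $x = at$ using Proposition~\ref{Prop:Cover}. Then $z^{|x|} \leq z^{|t| - R}$, and each $t$ arises from at most $f_G(R)$ elements $x$.

It follows that
\[
\frac{(1-z) \, z^{2K}}{1 - \lambda_H z}
\: = \: (1-z) \sum_{m \geq 0} \lambda_H^m \, z^{m+2K}
\: \leq \: P_H(z)
\: \leq \: f_G(R) \, z^{-R}.
\]
In this chain, the first inequality comes from Lemma~\ref{Lem:Cut} and \eqref{Eqn:Series}, and the second from dividing \eqref{Eqn:Sandwich} by $P_T(z)$. Rearranging gives $1 - \lambda_H z \geq (1-z) z^{2K+R} / f_G(R)$. Letting $z$ increase to $1/\lambda_G$, and using \eqref{Eqn:Exponential}, we obtain
\[
1 - \frac{\lambda_H}{\lambda_G} \: \geq \: \frac{\lambda_G - 1}{\lambda_G^{\,2K+R+1} \, f_G(R)} \: > \: 0 . \qedhere
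\]
\end{proof}

\begin{remark}\label{Rem:Exponential}
The fact that $\lambda_G > 1$ needs to be quoted only when $H$ is finite, in which case it is exactly the assertion of the theorem. For infinite $H$, it follows from \eqref{Eqn:Sandwich}. Indeed, if $\lambda_G = 1$, then $P_H(z) \leq f_G(R) z^{-R}$ for all $0 < z < 1$, and letting $z \to 1$ shows that $H$ is finite.
\end{remark}

\begin{remark}\label{Rem:Explicit}
The constant $R$ is explicit. Let $S$ be a finite symmetric generating set whose elements have length at most $c$. The set of left cosets represented by words of at most $n$ letters in $S$ grows strictly with $n$, since otherwise it would be a finite $G$--invariant subset of $G/H$. Hence the proof of Proposition~\ref{Prop:Cover} allows $\rho \leq cN$, and so
\[
R \leq 3c \, f_G(2K + 4\delta) + 8\delta + 2 .
\]
The resulting bound on the gap involves $H$ only through $K$. Some dependence on $H$ is unavoidable, already in the free group \cite[Theorem 9.4]{DFW}.
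\end{remark}

\section{Examples and open problems}\label{Sec:Examples}

We close by showing Proposition~\ref{Prop:Cover} at work in a tree, and failing for a distorted subgroup.

\begin{example}\label{Ex:Free}
Let $G$ be free on $u,v$, acting on its standard Cayley tree, and let $H = \langle u \rangle$. Then $T$ is the set of reduced words that do not begin with $u^{\pm 1}$. If $x \notin T$, then $vx \in T$. Thus $G = T \cup v^{-1}T$ is covered by two translates of $T$, although it contains the infinitely many disjoint translates $u^n T$. Inequality \eqref{Eqn:Sandwich} measures the tension between these two facts.
\end{example}

\begin{example}\label{Ex:Fiber}
Let $H$ be the fiber subgroup in the fundamental group $G$ of a closed fibered hyperbolic $3$--manifold. Then $\lambda_H = \lambda_G$; see \cite[Section 9.2]{DFW}. Since $G/H \cong \mathbb{Z}$, the set $T$ grows linearly, so finitely many of its translates cannot cover $G$.
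\end{example}

\begin{prob}
Find an equally short proof for relatively quasiconvex subgroups of relatively hyperbolic groups \cite[Theorem 1.2]{DFW}. The proof of \eqref{Eqn:Sandwich} works for any right transversal with finitely many left translates covering $G$, whether or not its elements are shortest. The main obstacle appears to be Lemma~\ref{Lem:Cut}, because the orbit $Hb$ need not be quasiconvex in $\Upsilon$.
\end{prob}

\end{document}
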